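\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trp}{\operatorname{tr}_{\perp}}

\begin{document}
\title{{\bf A sharp Heisenberg uncertainty principle for curved backgrounds and STUR without spherical symmetry: an application to compact stars and black holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a Heisenberg uncertainty principle in curved spacetime (CHUP) for every globally hyperbolic background obeying the null energy condition. Position is measured by the arrival time $\eta$ of light at an observer. On static, asymptotically flat backgrounds the relation reads $\Delta\eta\,\Delta p\geq\Theta_0\hbar/2$, where $\Theta_0\simeq0.5901$ is the de Gennes constant. This constant is optimal, so the flat value $\hbar/2$ does not hold in general. We then show that, in a static spacetime with positive semidefinite Ricci tensor, the Komar mass within proper radius $r$ obeys $GM\leq46\,r$, whatever the shape of the source. Together these results give spacetime uncertainty relations (STUR) and a minimum length from the nonlinear static semiclassical Einstein equations. No spatial symmetry, hoop conjecture or bound on the redshift is assumed. The relations remain valid inside compact stars and arbitrarily close to an event horizon.
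\end{abstract}

PACS Number(s): 04.20.Cv, 04.60.-m, 04.62.+v, 04.40.Dg, 04.70.Dy

\section{Introduction}

Localizing a quantum costs energy, and energy gravitates. From this observation Doplicher, Fredenhagen and Roberts (DFR) \cite{dfr} deduced their STUR, using the linearized Einstein equations. To go beyond that approximation two estimates are needed in a strongly curved geometry. The first is a lower bound for the energy of a localized state. The second is an upper bound for the energy that a region of given size can contain.

Viaggiu \cite{via}, following \cite{tv1,tv2}, gave a heuristic treatment of both steps for a generic background. He proposed the CHUP $\Delta\eta^{(A)}\Delta p^{(A)}\geq\hbar/2$ in tetrad variables, adopted a Penrose-type inequality as a criterion for collapse, and obtained STUR of the DFR form.

The rigorous results known to us are more restricted. For the first step, Sch\"urmann \cite{sch} proved $\sigma_p\,r\geq\pi\hbar/2$ for states confined to a geodesic ball. The radius must be below the injectivity radius and the distance from the boundary must be superharmonic. Paschalis \cite{pas} treated the Schwarzschild exterior, and curvature expansions are given in \cite{dw}. For the full problem, Doplicher, Morsella and Pinamonti \cite{dmp} obtained a minimum length without linearizing, but only in spherical symmetry. There all uncertainties coincide, and the authors left open the non-spherical case, which is the one needed for STUR.

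In this paper we prove both estimates without spatial symmetry. We set $c=1$ and $L_P^2=G\hbar$. For static, asymptotically flat spacetimes our main results are
\begin{equation}
\Delta\eta\,\Delta p\geq\frac{\Theta_0\hbar}{2},\qquad
\Delta\eta\,\Delta\ell\geq\frac{\Theta_0}{46}\,NL_P^2,\qquad
\Delta t\,\Delta\ell\geq\frac{\pi}{46}\,L_P^2 .
\label{main}
\end{equation}
Here $\Delta\eta$ is the spread along the line of sight of any remote observer, $\Delta\ell$ is the overall spread in proper distance, $\Delta t$ is the time resolution and $N$ is the number of quanta. The first relation needs only the null energy condition (NEC). It is sharp and it has a version for dynamical spacetimes. The other two hold for quanta of a massless scalar field, when the remaining matter obeys an energy condition stated in section 5.

Section 2 explains why the relation of \cite{via} has to be modified. In section 3 we derive CHUP for a generic background, and in section 4 we specialize it to static ones and prove that it is sharp. Section 5 contains the mass bound and section 6 the STUR. Stars and black holes are discussed in section 7, and section 8 collects conclusions and limitations.

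\section{Tetrad variables: beyond the flat space constant}

The variables of \cite{via} are defined by $d\eta^{(a)}=e^{(a)}_\mu dx^\mu$ and $p_{(A)}=-i\hbar e_{(A)}^\mu\partial_\mu$. Two difficulties arise. First, if all four functions $\eta^{(a)}$ exist, the metric is flat. For example, the form $r\,d\theta$ is not closed.

Second, the constant $\hbar/2$ can fail even when a coordinate does exist. Consider a star of uniform density $\varrho$, with spatial metric $dl^2+r(l)^2d\Omega^2$ and $r''/r=-8\pi G\varrho/3$. The radial variables are $l$ and $p=-i\hbar\partial_l$. For a real state $\psi=\phi(l)/r$, an integration by parts gives
\[
\int\psi'^2r^2\,dl=\int\Big(\phi'^2+\frac{r''}{r}\,\phi^2\Big)dl .
\]
Let $\phi^2$ be a Gaussian of small variance $\sigma^2$, centred at a fixed $l>0$ inside the star and smoothly cut off. After normalization,
\[
(\Delta l)^2\,\|p\psi\|^2=\hbar^2\Big(\frac14-\frac{8\pi G\varrho}{3}\,\sigma^2+o(\sigma^2)\Big)<\frac{\hbar^2}{4}.
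\]
Symmetrizing $p$ restores $\hbar/2$. However, the kinetic energy of this state is fixed by $\|p\psi\|$, and it is the energy that enters the derivation of STUR.

We therefore need a position variable that exists in any geometry, together with a limit on how much curvature can lower the cost of localization. Arrival times of light, familiar from the theory of light cone cuts \cite{kn}, provide both.

\section{Arrival times and Heisenberg uncertainty relations}

Consider a smooth globally hyperbolic spacetime with $R_{\mu\nu}k^\mu k^\nu\geq0$ for all null $k$. Let $\Sigma$ be a smooth spacelike hypersurface with metric $h$, volume element $dV$, future unit normal $n$ and second fundamental form $K(X,Y)=g(\nabla_Xn,Y)$. An observer is a future directed timelike curve $\gamma(\tau)$, with clock reading $\tau$ in an open interval $I$. Put
\begin{equation}
Z(x)=\inf\{\tau:\gamma(\tau)\in J^+(x)\},\qquad \eta=-Z .
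\end{equation}
We work in any open set $O\subset\Sigma$, disjoint from $\gamma$, on which $Z$ takes values in $I$.

The causal relation is closed and the chronological one is open, so $Z$ is continuous. Each $x\in O$ is joined to $\gamma(Z(x))$ by at least one achronal null geodesic, which we call a ray. Normalize its affine tangent by $g(k,\dot\gamma)=-1$ at arrival and let $\lambda$ be its affine length. At $x$ write
\begin{equation}
k=\nu\,(n+e),
\end{equation}
where $e$ is a unit vector tangent to $\Sigma$. Thus $n$ and $e$ are two legs of a tetrad, and $\nu=1+z$ is the redshift factor. Denoting by $\trp$ the trace on the plane in $T\Sigma$ orthogonal to $e$, we define
\begin{equation}
d\mu=\nu\,dV,\qquad D=\frac{1}{\nu}\,e^i\partial_i,\qquad
q=\frac1\nu\Big(\trp K+\frac{2}{\nu\lambda}\Big)_+ .
\label{defs}
\end{equation}
We claim that $\eta$ is locally Lipschitz, that these quantities are well defined almost everywhere (a.e.), and that
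\begin{equation}
D\eta=1\ \ \text{a.e.},\qquad \int D\varphi\,d\mu\leq\int q\,\varphi\,d\mu
\label{star}
\end{equation}
for every Lipschitz $\varphi\geq0$ with compact support in $O$. This is a form of the area theorem. Caustics make $\eta$ non-smooth, so we use support functions, in the spirit of \cite{cdgh}.

\medskip\noindent{\it Support functions.}
Fix $x$, a ray from $x$, and $0<\epsilon<\lambda$. Embed the ray in a smooth family of null geodesics ending at $\gamma(\tau)$, for instance by parallel transport of $k$ along $\gamma$. Let $y(\tau)$ be the point at affine distance $\lambda-\epsilon$ before the end. The product of $k$ with the variation field of a family of null geodesics is constant along each of them. Hence $g(\dot y,k)=-1$ at $\tau=Z(x)$.

By achronality, the part of the ray from $x$ to $y(Z(x))$ has no conjugate points. The past light cones of the points $y(\tau)$ therefore foliate a neighbourhood of $x$. Their label $\tau=Z_\epsilon$ is a smooth function with
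\[
Z_\epsilon\geq Z,\qquad Z_\epsilon(x)=Z(x),\qquad dZ_\epsilon|_x=-g(k,\cdot).
\]
By the Raychaudhuri equation and the NEC, the expansion along $k$ of such a cone, at affine distance $\epsilon$ from its vertex, is at least $-2/\epsilon$. With $e_\epsilon=-\nabla Z_\epsilon/|\nabla Z_\epsilon|$ on $\Sigma$, this says that at $x$
\begin{equation}
\nu\,(\dv e_\epsilon+\trp K)\geq-\frac2\epsilon .
\label{ray}
\end{equation}

The rays from a compact subset of $O$ form a compact family, by global hyperbolicity. On it $\nu$ and $\lambda$ are bounded above and away from zero, and the functions $Z_{\lambda/2}$ have uniform $C^2$ bounds on neighbourhoods of uniform size. It follows that $\eta$ is locally semiconvex. In particular it is locally Lipschitz and, by Alexandrov's theorem, twice differentiable a.e.

At a point of twice differentiability, $-Z_\epsilon$ touches $\eta$ from below. Hence $\nabla\eta=\nu e$, so the ray is unique and $D\eta=1$. The Hessian of $\eta$ is at least that of $-Z_\epsilon$, and $\dv e=\nu^{-1}\trp\nabla\nabla\eta$. Letting $\epsilon\to\lambda$ in (\ref{ray}) we obtain
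\begin{equation}
\dv e\geq-\nu q\qquad\text{a.e.}
\label{ae}
\end{equation}

\medskip\noindent{\it Integration across caustics.}
By a partition of unity we may work in a chart on which $\nu\geq\nu_0>0$. Let $F(x,\xi)$ be smooth, convex in $\xi$, and equal to $\sqrt{\det h}\,|\xi|_h$ for $|\xi|_h\geq\nu_0/2$. Then $\sqrt{\det h}\,e^i=F_{\xi_i}(x,d\eta)$.

The mollifications $\eta_\delta$ have bounded gradients and Hessians bounded below. Their first and second derivatives converge a.e.\ to those of $\eta$. Since $F$ is convex in $\xi$, the functions $\partial_i[F_{\xi_i}(x,d\eta_\delta)]$ are uniformly bounded below. Multiply them by $\varphi$, integrate by parts and apply Fatou's lemma. The result is $-\int e^i\partial_i\varphi\,dV\geq\int\varphi\dv e\,dV$, with the pointwise divergence on the right. Together with (\ref{ae}) this proves (\ref{star}).

\medskip\noindent{\it The uncertainty relations.}
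Let $\psi$ be a Lipschitz wave function with compact support in $O$, normalized in $L^2(d\mu)$. Let $\Delta\eta$ be the standard deviation of $\eta$ for the probability $|\psi|^2d\mu$, and let $W$ be the oscillation of $\eta$ on the support of $\psi$. The momentum conjugate to $\eta$ is $p=-i\hbar D$, and we set
\[
\Delta p=\min_{\bar p\in\mathbb R}\|(p-\bar p)\psi\|\ \geq\ \hbar\,\big\|D|\psi|\big\| .
\]
Put $\chi=\big|D|\psi|\big|+\frac12q|\psi|$, so that $\hbar\|\chi\|\leq\Delta p+\frac\hbar2\|q\psi\|$. For a $C^1$ function $b\geq0$, take $\varphi=b(\eta)|\psi|^2$ in (\ref{star}). This gives
\[
\int b'|\psi|^2d\mu\leq2\int b|\psi|\chi\,d\mu\leq\int b^2|\psi|^2d\mu+\|\chi\|^2,
\]
that is,
\begin{equation}
\|\chi\|^2\geq\int(b'-b^2)(\eta)\,|\psi|^2d\mu .
\label{ric}
\end{equation}

In flat space one takes $b$ linear and finds $\hbar/2$. Here $b$ must be non-negative, and the best choice comes from the de Gennes problem of surface superconductivity. We use the following facts \cite{dh,fh}. The lowest eigenvalue of $-d^2/ds^2+s^2$ on $(-\xi,\infty)$, with Neumann condition at $-\xi$, has a unique minimum over $\xi\in\mathbb R$. The minimum value is $\Theta_0\simeq0.5901$, and it is attained at $\xi_0=\sqrt{\Theta_0}$.

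Let $\phi_0>0$ be the corresponding normalized eigenfunction, so that $\phi_0''=(s^2-\Theta_0)\phi_0$. It is concave on $[-\xi_0,\xi_0]$ and starts with zero slope. It is convex and square integrable on $[\xi_0,\infty)$. Hence $\phi_0'\leq0$ throughout. Define $b_0=-\phi_0'/\phi_0$ for $s\geq-\xi_0$ and $b_0=0$ for $s<-\xi_0$. Because $\xi_0^2=\Theta_0$, this function is $C^1$ and
\[
b_0\geq0,\qquad b_0'-b_0^2\geq\Theta_0-s^2\quad\text{on all of }\mathbb R .
\]
Inserting $b(\eta)=\sigma^{-1}b_0\big((\eta-\langle\eta\rangle)/\sigma\big)$ in (\ref{ric}) gives
\[
\|\chi\|^2\geq\frac{\Theta_0}{\sigma^2}-\frac{(\Delta\eta)^2}{\sigma^4}.
\]
The choice $\sigma^2=2(\Delta\eta)^2/\Theta_0$ yields $\|\chi\|\,\Delta\eta\geq\Theta_0/2$.

We may also take $b=\alpha\tan[\alpha(\eta-\eta_{\min})]$ on the support of $\psi$, with $0<\alpha<\pi/(2W)$. Then $b'-b^2=\alpha^2$ and $\|\chi\|\geq\alpha$. We have proved the following.

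\begin{theorem}[CHUP]\label{t1}
In any globally hyperbolic spacetime obeying the NEC, for any slice, observer and state as above,
\begin{equation}
\Delta\eta\Big(\Delta p+\frac\hbar2\|q\psi\|\Big)\geq\frac{\Theta_0\hbar}{2},\qquad
W\Big(\Delta p+\frac\hbar2\|q\psi\|\Big)\geq\frac{\pi\hbar}{2}.
\label{chup}
\end{equation}
\end{theorem}

No curvature component appears in (\ref{chup}). The term $q$ accounts only for the expansion of the slice and for the finite distance of the observer.

The last part of the derivation used nothing but (\ref{star}). Under the hypotheses of \cite{sch}, (\ref{star}) holds with $q=0$, $d\mu=dV$ and $\eta$ the distance from the centre of the ball. We thus recover the bound of \cite{sch} and add a bound on the variance. The argument for $W$ is of Barta type, like the one in \cite{sch}. The analogous bound with Busemann functions on manifolds of non-negative Ricci curvature is due to Wang, Xu and Zhou \cite{wxz}.

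\section{Static backgrounds: the optimal constant}

From now on
\begin{equation}
ds^2=-f^2dt^2+h ,
\label{static}
\end{equation}
where $f$ and $h$ are smooth and independent of $t$, and $(\Sigma,h)$ is connected and metrically complete. We assume asymptotic flatness: outside a compact set $\Sigma$ is the exterior of a ball in $\mathbb R^3$, with $h_{ij}\to\delta_{ij}$ and $f\to1$. In the interior $f>0$. We allow a boundary made of non-degenerate horizons, which are totally geodesic surfaces with $f=0$ and $\nabla f\neq0$.

The optical metric $h/f^2$ is complete in the interior, so the spacetime is globally hyperbolic. Its distance $d_{\rm opt}$ is the light travel time. For an observer at rest at $o$ who uses the time $t$, on the slice $t=0$ we have
\[
Z=d_{\rm opt}(\cdot,o),\quad\nu=\frac1f,\quad d\mu=\frac{dV}{f},\quad
\lambda=\int_{\rm ray}f\,dl,\quad q=\frac{2f^2}{\lambda}.
\]
The space $L^2(d\mu)$ is the usual one-particle space of a Klein--Gordon field. For a massless field the one-particle Hamiltonian $H$ satisfies
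\begin{equation}
\|H\psi\|^2=\hbar^2\int f^2|\nabla\psi|^2d\mu\geq(\Delta p)^2 .
\label{ham}
\end{equation}
A mass term only increases $\|H\psi\|$.

Now send $o$ to infinity. Then $q\to0$ uniformly on compact sets. Up to additive constants, the functions $-d_{\rm opt}(\cdot,o)$ converge locally uniformly along a subsequence. We call any such limit $\eta$ the position variable of a {\it remote observer}. It is 1-Lipschitz for $d_{\rm opt}$, and in Minkowski space it is a Cartesian coordinate.

The approximating functions are uniformly semiconvex on compact sets, as one sees by placing the vertices $y$ at optical distance one from $x$. Their gradients therefore converge a.e., and (\ref{star}) holds for $\eta$ with $q=0$. Hence (\ref{chup}) holds with $q=0$. By density it extends to compactly supported states in the Sobolev space $H^1$.

\medskip\noindent{\it Optimality.}
Consider the Majumdar--Papapetrou metrics $f=1/U$, $h=U^2dx^2$ on $\mathbb R^3$. Whenever $U$ is positive and superharmonic, they solve the Einstein--Maxwell equations with extremally charged dust of density $\varrho=-\partial^2U/(4\pi GU^3)\geq0$ \cite{das}. They satisfy the dominant and strong energy conditions. The optical metric is $U^4dx^2$, and
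\[
d\mu=U^4d^3x,\qquad\|H\psi\|^2=\hbar^2\int|\partial\psi|^2d^3x .
\]
Take $U=1+U_0/\delta$, with
\begin{equation}
U_0=\sqrt{\frac{2}{1+|x|^2}}\left(1+\varepsilon\,\frac{x_2^2+x_3^2}{(1+|x|^2)^2}\right).
\end{equation}
The Laplacian of the leading term is $-3\sqrt2\,(1+|x|^2)^{-5/2}$, and that of the correction is $O(\varepsilon(1+|x|)^{-5})$. We fix $\varepsilon>0$ so small that $U_0$ is superharmonic. The products $\Delta\eta\|H\psi\|$ and $W\|H\psi\|$ for normalized states do not change when $U$ is multiplied by a constant. We may therefore compute with $\delta+U_0$ in place of $U$.

The metric $U_0^4dx^2$ extends smoothly to $S^3=\mathbb R^3\cup\{\infty\}$. Let $d_0(x)$ be the distance from $x$ to $\infty$ in this metric. We claim that, up to constants, $\eta\to-d_0$ locally uniformly as $\delta\to0$.

Indeed, in the metric $(\delta+U_0)^4dx^2$ the sphere $S=\{|x|=1/\delta\}$ has diameter $O(\delta)$. Inside it, $\eta={\rm const}-d_{\rm opt}(x,S)+O(\delta)$. Since $\delta+U_0\geq U_0$, we have $\liminf d_{\rm opt}(x,S)\geq d_0(x)$. For the opposite bound, follow a $d_0$-minimizing geodesic up to $|x|=A$ and then move radially. The radial part has length at most $\int_A^{1/\delta}(\delta+C/s)^2ds=O(1/A)$, and $A$ is arbitrary. This proves the claim.

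The metric $U_0^4dx^2$ is at least the unit round metric, and in $\mathbb R^3$ equality holds only on the $x_1$ axis. So exactly two shortest paths join $0$ to $\infty$, namely the two halves of this axis. With $X=U_0(0)^2x$, the first variation formula gives
\[
-d_0=-\pi+|X_1|+o(|X|).
\]
Take $\psi\propto\Phi(X/\sigma)$ with $\Phi$ of compact support. Let first $\delta\to0$ and then $\sigma\to0$. Our two products converge to their Euclidean values for the state $\Phi$ and the position variable $|X_1|$.

Let $\zeta(X_2,X_3)$ be a cutoff so wide that its gradient contributes as little as we like. Choose $\Phi=\phi_0(|X_1|-\xi_0)\,\zeta$, truncated at large $|X_1|$. Up to an arbitrarily small error, $\Delta\eta\|H\psi\|/\hbar$ is then at most
\[
\|\phi_0'\|\,\|s\phi_0\|\leq\tfrac12\big(\|\phi_0'\|^2+\|s\phi_0\|^2\big)=\tfrac12\Theta_0 .
\]
For $\Phi=\cos(\pi X_1/2)\,\zeta$ on $|X_1|\leq1$, the product $W\|H\psi\|/\hbar$ approaches $\pi/2$. We have thus obtained the following.

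\begin{theorem}[Sharp CHUP]\label{t2}
In any static, asymptotically flat spacetime obeying the NEC, for any remote observer and any normalized $\psi\in H^1$ with compact support in $\{f>0\}$,
\begin{equation}
\Delta\eta\,\|H\psi\|\geq\Delta\eta\,\Delta p\geq\frac{\Theta_0\hbar}{2},\qquad
W\,\|H\psi\|\geq W\,\Delta p\geq\frac{\pi\hbar}{2}.
\label{sharp}
\end{equation}
Neither constant can be increased. This is so even for the products with $\|H\psi\|$, and even among smooth horizonless spacetimes obeying the dominant and strong energy conditions.
\end{theorem}

\section{Mass and proper size without symmetry}

We now turn to the second estimate. Bounds for mass in terms of radius are well known in spherical symmetry \cite{bmo,and}. Without symmetry, the theorem of Schoen and Yau \cite{sy} limits the minimum density of a region. For STUR we need to limit its total mass.

For the metric (\ref{static}) the mixed components $R_{ni}$ vanish, and
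\begin{equation}
R_{nn}=\frac{\nabla^2f}{f},\qquad R_{ij}={}^{(3)}\!R_{ij}-\frac{\nabla_i\nabla_jf}{f}.
\label{ein}
\end{equation}
Our energy condition is
\begin{equation}
R_{\mu\nu}X^\mu X^\nu\geq0\qquad\text{for all vectors }X .
\label{pos}
\end{equation}
In terms of the density and the principal pressures, this means $\varrho+P_1+P_2+P_3\geq0$ and $\varrho+P_i-P_j-P_k\geq0$ for distinct $i,j,k$. It holds for perfect fluids with $-\varrho/3\leq P\leq\varrho$, for collisionless gases, for classical massless scalar fields and for solids with $|P_i|\leq\varrho/3$. By the maximum principle it implies $f\leq1$.

The Komar mass is the positive measure $M$ given by
\[
4\pi G\,dM=\nabla^2f\,dV\ \text{ in the interior},\qquad
4\pi G\,dM=|\nabla f|\,dA\ \text{ on the horizons}.
\]
Let $d$ be the proper distance, $x_0$ an interior point and $B_s$ the ball of radius $s$ about $x_0$. Let $M'\leq M$ be any positive measure, of total mass $\mathcal M$, and suppose that for some $r>0$
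\begin{equation}
\int d(x,x_0)\,dM'(x)\leq r\mathcal M .
\label{mean}
\end{equation}
The restriction of $M$ to $B_r$ is an example. Put
\[
\rho=\frac{20}{9}\,r,\qquad a=\frac{34}{9}\,r,\qquad f_*=\sup_{B_{6r}}f ,
\]
and note that $\rho+a=6r$. We first bound the mass as seen from one point $x\in B_\rho$. That bound deteriorates when $x$ is strongly redshifted, and we remove this defect by averaging over $x$.

\medskip\noindent{\it Focusing of spatial geodesics.}
Since the boundary is totally geodesic, shortest paths between interior points do not meet it. Geodesic polar coordinates about an interior point $x$ therefore cover $\Sigma$ up to a null set, with $dV=J(l,\omega)\,dl\,d\omega$. Along a minimizing geodesic, (\ref{ein}) and (\ref{pos}) give
\[
\Big(\frac{J'}{J}\Big)'\leq-\frac12\Big(\frac{J'}{J}\Big)^2-\frac{f''}{f}.
\]
With $w=fJ$, $y=w'/w$ and $\beta=f'/f$, this becomes
\begin{equation}
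y'\leq-\tfrac12(y-\beta)^2-\beta^2 .
\label{riccati}
\end{equation}
We draw two consequences. Both are of a kind familiar in weighted comparison geometry \cite{qian,wy,bf}.

First, the right side of (\ref{riccati}) is at most $-y^2/3$, so $y\leq3/l$ and $w/l^3$ is non-increasing. Apply this about $x_0$, setting $w=0$ once the geodesic stops minimizing or reaches a horizon. For $v(s)=\int_{B_s}f\,dV$ we find that
\begin{equation}
v(s)/s^4\ \text{ is non-increasing.}
\label{bg}
\end{equation}

Second, the right side of (\ref{riccati}) is at most $-y^2/2+\beta y$, so $(y/f)'\leq-\frac12f\,(y/f)^2$. With $\Lambda(l)=\int_0^lf\,dl'$ this gives $y\leq2f/\Lambda$. Hence $w/\Lambda^2$ is non-increasing, and its limit at $l=0$ is $1/f(x)$. Consequently
\begin{equation}
w'=yw\leq\frac{2f\Lambda}{f(x)} .
\label{wprime}
\end{equation}

\medskip\noindent{\it The mass seen from one point.}
Let $x\in B_\rho$. For each direction $\omega$, let $c(\omega)$ be the smallest of $a$, the cut distance and the distance at which the geodesic reaches a horizon. Integrating by parts,
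\[
4\pi G\int\big(a-d(x,\cdot)\big)_+dM=\int_{d(x,\cdot)<a}\nabla d(x,\cdot)\cdot\nabla f\,dV
=\int_{S^2}d\omega\int_0^{c(\omega)}f'J\,dl .
\]
The boundary term is the horizon part of $M$, which is included on the left.

All these geodesics lie in $B_{6r}$, where $u=\ln(f_*/f)\geq0$ and $fu\leq f_*/{\rm e}$, with ${\rm e}=2.718\ldots$ Since $f'J=-wu'$ and $w(0)=0$, (\ref{wprime}) gives
\[
\int_0^cf'J\,dl=-(wu)(c)+\int_0^cu\,w'\,dl\leq\frac{2f_*}{{\rm e}\,f(x)}\int_0^c\Lambda\,dl .
\]
At a horizon $wu\to0$, so this case is covered too. Let $\Gamma_{x,\omega}(s)$ be the geodesic, continued past its cut point, and set $f(\Gamma_{x,\omega}(s))=0$ after it reaches a horizon. Extending the last integral to $a$ we obtain
\begin{equation}
4\pi G\,f(x)\int\big(a-d(x,\cdot)\big)_+dM\leq
\frac{2f_*}{\rm e}\int_0^a(a-s)\int_{S^2}f(\Gamma_{x,\omega}(s))\,d\omega\,ds .
\label{point}
\end{equation}

\medskip\noindent{\it Averaging over the point.}
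Integrate (\ref{point}) over $x\in B_\rho$ with respect to $dV$. The geodesic flow is injective and preserves the Liouville measure $dV\,d\omega$, a fact used in a similar way in \cite{croke}. After a length $s$ it carries unit vectors based in $B_\rho$ to unit vectors based in $B_{\rho+s}$. Using also (\ref{bg}),
\[
\int_{B_\rho}\int_{S^2}f(\Gamma_{x,\omega}(s))\,d\omega\,dV\leq4\pi\,v(\rho+s)
\leq4\pi\Big(1+\frac s\rho\Big)^4v(\rho).
\]
On the left of (\ref{point}), the triangle inequality and (\ref{mean}) give
\[
\int\big(a-d(x,\cdot)\big)_+dM\geq\mathcal M\,\big(a-r-d(x,x_0)\big).
\]
Moreover, again by (\ref{bg}),
\[
\int_{B_\rho}d(x,x_0)\,f\,dV=\int_0^\rho\big(v(\rho)-v(s)\big)\,ds\leq\frac45\,\rho\,v(\rho).
\]
The factor $4\pi v(\rho)$ cancels. With $a/\rho=1.7$ we are left with
\[
G\mathcal M\Big(a-r-\frac45\rho\Big)\leq\frac{2f_*}{\rm e}\int_0^a(a-s)\Big(1+\frac s\rho\Big)^4ds
=\frac{2f_*\rho^2}{\rm e}\left[\frac{2.7^6-1}{30}-\frac{1.7}{5}\right].
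\]
Here $a-r-\frac45\rho=r$, the square bracket is less than $12.55$, and $\frac{2}{\rm e}\cdot\frac{400}{81}\cdot12.55<46$. This proves the following.

\begin{theorem}[Mass bound]\label{t3}
In a static spacetime as above obeying (\ref{pos}), any portion $\mathcal M$ of the Komar mass whose mean proper distance from a point is at most $r$ satisfies
\begin{equation}
G\mathcal M\leq46\,f_*\,r\leq46\,r .
\label{hoop}
\end{equation}
\end{theorem}

\section{STUR from the semiclassical Einstein equations}

As in \cite{dfr,dmp}, the localization is performed with a massless, minimally coupled scalar field $\phi$. We confine it by Dirichlet conditions to an open cavity $\Omega$ of any shape and size, with compact closure in $\{f>0\}$. The state is any density matrix that commutes with the field Hamiltonian and has mean energy $0<E<\infty$ above the ground state.

The metric (\ref{static}) is now the full metric, with the backreaction of the quanta included. The semiclassical equations read
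\begin{equation}
R_{\mu\nu}=8\pi G\Big(\langle:\!\partial_\mu\phi\,\partial_\nu\phi\!:\rangle+S_{\mu\nu}\Big),\qquad
S_{\mu\nu}=T^{\rm rest}_{\mu\nu}-\tfrac12g_{\mu\nu}T^{\rm rest}.
\label{semi}
\end{equation}
Normal ordering refers to the ground state in this metric. The tensor $T^{\rm rest}_{\mu\nu}$ contains everything else: the walls, the surrounding matter and the ground state stress of the field. {\it We assume that $S_{\mu\nu}$ is positive semidefinite.} An assumption of this kind is needed, since negative energy could screen the quanta. In \cite{dmp} a similar role is played by positivity of the null Ricci curvature in the reference state.

Expand $\phi$ in Dirichlet modes $\psi_j$, orthonormal in $L^2(d\mu)$ and with frequencies $\omega_j>0$. Stationarity gives $\langle a_ja_k\rangle=0$, and $\langle a_j^\dagger a_k\rangle=0$ unless $\omega_j=\omega_k$. After a change of basis in each eigenspace, $\langle a_j^\dagger a_k\rangle=n_j\delta_{jk}$. Then $N=\sum n_j$ and $E=\sum\hbar\omega_jn_j$. With $\Psi_j={\rm e}^{-i\omega_jt}\psi_j$ we have
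\[
\langle:\!\partial_\mu\phi\,\partial_\nu\phi\!:\rangle
=\sum_j\frac{\hbar n_j}{\omega_j}\,{\rm Re}\big(\partial_\mu\overline{\Psi}_j\,\partial_\nu\Psi_j\big).
\]
This form is positive semidefinite, so (\ref{pos}) holds and Theorems \ref{t2} and \ref{t3} apply. The $nn$ component of (\ref{semi}) gives
\begin{equation}
dM\geq2E\,d\Pi,\qquad d\Pi=\sum_j\frac{\hbar\omega_jn_j}{E}\,|\psi_j|^2d\mu .
\label{tolman}
\end{equation}

The probability measure $\Pi$ describes where the active mass of the quanta is located. If only one mode is occupied, it is the Born distribution. We compute the spatial uncertainties with $\Pi$. Thus $\Delta\eta$ is the standard deviation of the position variable of a remote observer. For any interior point $x_0$, which may be chosen to the best advantage, we also put
\[
(\Delta\ell)^2=\int d(x,x_0)^2\,d\Pi,\qquad(\Delta s)^2=\int d_{\rm opt}(x,x_0)^2\,d\Pi .
\]
Finally, $W$ is now the oscillation of $\eta$ on $\Omega$.

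By (\ref{ham}) and (\ref{sharp}), the spread $\Delta_j\eta$ of each mode obeys $\omega_j\Delta_j\eta\geq\Theta_0/2$, and $\omega_jW\geq\pi/2$. The standard deviation of a mixture is at least the average of the standard deviations of its components. Hence
\begin{equation}
E\,\Delta\eta\geq\sum_j\hbar\omega_jn_j\,\Delta_j\eta\geq\frac{\Theta_0\hbar}{2}N,\qquad
E\,W\geq\frac{\pi\hbar}{2}N .
\label{low}
\end{equation}
To discuss time, suppose that the stationary state is the time average of a pure state, as for a clock whose starting time is unknown. If this pure state becomes orthogonal to itself after a time $\Delta t$, the Margolus--Levitin theorem \cite{ml} gives
\begin{equation}
E\,\Delta t\geq\frac{\pi\hbar}{2}.
\label{time}
\end{equation}
On the other hand, we can apply Theorem \ref{t3} with $M'=2E\,\Pi$ and $r=\Delta\ell$. It gives
\begin{equation}
2GE\leq46\,f_*\,\Delta\ell .
\label{up}
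\end{equation}
Note also that $\Delta\ell\leq\Delta s$ because $f\leq1$, and $\Delta\eta\leq\Delta s$ because $\eta$ is 1-Lipschitz for $d_{\rm opt}$. Eliminating $E$ from (\ref{low})--(\ref{up}), we arrive at the STUR.

\begin{theorem}[STUR]\label{t4}
Every static, asymptotically flat solution of (\ref{semi}) with $S_{\mu\nu}$ positive semidefinite satisfies, for every remote observer,
\begin{equation}
\Delta\eta\,\Delta\ell\geq\frac{\Theta_0NL_P^2}{46f_*},\qquad
W\,\Delta\ell\geq\frac{\pi NL_P^2}{46f_*},\qquad
\Delta t\,\Delta\ell\geq\frac{\pi L_P^2}{46f_*}.
\label{stur}
\end{equation}
Here $f_*\leq1$ is the supremum of $f$ within proper distance $6\Delta\ell$ of $x_0$. In particular there is a minimum spread in light travel time:
\begin{equation}
\Delta s\geq\sqrt{\frac{\Theta_0N}{46}}\;L_P>0.11\,\sqrt N\,L_P .
\label{minlen}
\end{equation}
\end{theorem}

To compare with \cite{dfr,via}, consider one quantum in a nearly flat region, with spreads $\Delta x_1\geq\Delta x_2\geq\Delta x_3$. Then $\Delta\ell\sim\Delta x_1$, and the observer can be placed along the third axis. The relations (\ref{stur}) become $\Delta t\,\Delta x_1\gtrsim L_P^2$ and $\Delta x_1\Delta x_3\gtrsim L_P^2$. The former is the time--space relation of DFR. The latter implies their relation $\sum_{i<j}\Delta x_i\Delta x_j\gtrsim L_P^2$. It is stronger for flattened states, because it bounds the thickness of a disc in terms of its radius.

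Condition (\ref{pos}) excludes regions dominated by a static electromagnetic field. These can be included if size is measured by the electrostatic capacitance
\[
\mathcal C=\inf\frac1{4\pi}\int f^{-1}|\nabla\varphi|^2dV ,
\]
where $\varphi$ is Lipschitz, has compact support in $\{f>0\}$ and equals $1$ on $\Omega$. Suppose only that $T^{\rm rest}_{\mu\nu}$ obeys the strong energy condition. Then (\ref{tolman})--(\ref{time}) still hold, and $0\leq Y\leq1$ for $Y=1-f^2$. We have $-\dv(f^{-1}\nabla Y)=2\nabla^2f\geq0$. Multiply by $\varphi^2/(Y+\epsilon)$, integrate, and use
\[
\nabla Y\cdot\nabla\frac{\varphi^2}{Y+\epsilon}\leq|\nabla\varphi|^2 .
\]
As $\epsilon\to0$ we get $2GM(\Omega)\leq\mathcal C$. Hence $4GE\leq\mathcal C$, and
\begin{equation}
\mathcal C\,\Delta\eta\geq2\Theta_0NL_P^2,\qquad
\mathcal C\,W\geq2\pi NL_P^2,\qquad
\mathcal C\,\Delta t\geq2\pi L_P^2 .
\end{equation}

\section{Compact stars and black holes}

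An ideal degenerate Fermi gas has $0\leq P\leq\varrho/3$, and causal nuclear matter has $0\leq P\leq\varrho$. Both satisfy (\ref{pos}). Our results therefore hold inside static white dwarfs and neutron stars, with constants that depend neither on the equation of state nor on the compactness.

For a spherical star of mass $M$ and areal radius $R$, the estimate $\Delta p\sim(\hbar/2R)\sqrt{1-2GM/R}$ was used in \cite{via}. It led to a Fermi momentum and a critical mass that vanish as $R\to2GM$. We can replace it by an inequality. If the areal radius increases with the proper radial distance $l$, then (\ref{star}) holds with $\eta=l$, $D=\partial_l$, $d\mu=dV$ and $q=0$. A state confined to a star of proper radius $l_R$ thus has locally measured radial momentum spread
\begin{equation}
\Delta p\geq\frac{\pi\hbar}{2\,l_R}.
\end{equation}
For uniform density the interior is a spherical cap no larger than a hemisphere. Then $l_R\leq\pi R/2$, and $\Delta p\geq\hbar/R$ at every compactness, including the formal limit $R\to2GM$. The vanishing found in \cite{via} comes from using the surface value of $g_{rr}$ for the whole star.

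For black holes, \cite{via} found that the spatial STUR, written in Schwarzschild coordinates, becomes empty at the horizon. Theorem \ref{t4} allows any number of static non-degenerate horizons and a cavity arbitrarily close to one of them. For a small distribution near a horizon $f_*\ll1$, so the right sides of (\ref{stur}) grow. In terms of proper spread and arrival times, the limit on localization becomes more severe as the horizon is approached.

\section{Conclusions and open problems}

The null energy condition alone implies a Heisenberg relation on a generic globally hyperbolic background. On static, asymptotically flat backgrounds, gravity can lower the product $\Delta\eta\,\Delta p$ below $\hbar/2$, and the exact infimum is $\Theta_0\hbar/2$. For static spacetimes obeying (\ref{pos}), Theorem \ref{t3} replaces the collapse criteria assumed in \cite{via,tv1,tv2}. Together the two results give STUR and a minimum length for states of arbitrary shape, with no linearization of the metric.

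Some limitations remain. Theorem \ref{t4} is a statement about the semiclassical model (\ref{semi}), and its energy condition, which includes the ground state stress, is an assumption. It concerns static configurations, so it complements the dynamical spherical result of \cite{dmp}. The case that is both dynamical and non-spherical is still open. Theorem \ref{t1} is available there, but a counterpart of Theorem \ref{t3} is missing. Finally, we do not claim that the constant $46$ is optimal, and we have not constructed commutators that realize (\ref{stur}).

\end{document}
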